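\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gid}{\gamma^{ID}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title{Optimal Identification in the Hamming Graph $K_q^3$\\ up to an Additive Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2013, Goddard and Wash conjectured that a smallest identifying code in the Hamming graph $K_q^3$ has $q^2$ codewords. Junnila, Laihonen and Lehtil\"a refuted this with codes of size $q^2-q/4$ for $q$ a power of four, and they proved that $\gid(K_q^3)\ge q^2-\frac32q$. In this article, we close the gap up to a bounded term. We show that $\gid(K_q^3)=q^2-q+\lambda\sqrt q+O(1)$, where $\lambda=\sqrt{(143\sqrt{41}-493)/45}=3.0646\ldots$, with no arithmetic condition on $q$. We also show that $\gid(K_q^3)\ge q^2-q+1$ for every $q$. The lower bounds come from a discharging argument and an analysis of the codes for which it is nearly tight. For the upper bound, we build an explicit sparse configuration and complete it like a partial Latin square.
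\end{abstract}

\section{Introduction}

Suppose that sensors are placed at some nodes of a network, and that a sensor raises an alarm when there is a fault at its own node or at an adjacent one. We would like the set of alarms to reveal the faulty node, and to use as few sensors as possible.

Let the network be a graph $G=(V,E)$, and let $N[u]$ consist of the vertex $u$ and its neighbours. A \emph{code} is a set $C\subseteq V$, its members are \emph{codewords}, and the \emph{$I$-set} of $u$ is $I(u)=N[u]\cap C$. The following notion is due to Karpovsky, Chakrabarty and Levitin \cite{KCL}; see \cite{HJL} for a survey.

\begin{definition}
A code is \emph{identifying} if the sets $I(u)$, $u\in V$, are nonempty and pairwise different. The least size of an identifying code in $G$ is denoted by $\gid(G)$.
\end{definition}

The \emph{Hamming graph} $K_q^n$ has the vertex set $\{1,\dots,q\}^n$, and two vertices are adjacent when they differ in exactly one coordinate. Gravier, Moncel and Semri \cite{GMS} treated identification in $K_q^2$. Goddard and Wash \cite{GW} proved that $q^2-q\sqrt q\le\gid(K_q^3)\le q^2$ and conjectured that the upper bound is the true value. Junnila, Laihonen and Lehtil\"a improved both bounds.

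\begin{theorem}[\cite{JLL}]
We have $\gid(K_q^3)\ge q^2-\frac32q$ for all $q$. Moreover, $\gid(K_q^3)\le q^2-4^{t-1}$ if $t\ge1$ and either $q=4^t$ or $q\ge2\cdot4^t$.
\end{theorem}

These bounds are also the ones recorded in \cite{JLL2}, and we know of no later improvement. In this paper, we determine the linear term and also the term after it.

\begin{theorem}\label{main}
We have
$$\gid(K_q^3)=q^2-q+\lambda\sqrt q+O(1),\qquad\text{where }\lambda=\sqrt{\frac{143\sqrt{41}-493}{45}}=3.0646\ldots.$$
Moreover, $\gid(K_q^3)\ge q^2-q+1$ for every $q\ge1$.
\end{theorem}

We do not determine the bounded term, and our construction needs $q$ to be large.

In Section~\ref{SecPipes}, we restate identification in terms of triangles in a tripartite digraph. In Section~\ref{SecUpper}, we construct the codes. The last stage of the construction uses the triangle decomposition theorem of Barber, K\"uhn, Lo, Osthus and Taylor \cite{BKLOT}. In Section~\ref{SecLower}, we prove the two lower bounds. Their starting point is the method of \cite{JLL}, which builds on \cite{GW}: one counts the vertices that are not dominated within some layer, and charges them to codewords called corners. The new ingredient is a weighting of the layers which makes this count sharp. The inequality that produces $\lambda$ is proved in the appendix.

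\section{Pipes and identification in $K_q^3$}\label{SecPipes}

As in \cite{JLL}, a \emph{layer} of $K_q^3$ is obtained by fixing one coordinate and a \emph{pipe} by fixing two. The layers form three classes $L_0,L_1,L_2$ of size $q$. Indices of classes are always read modulo $3$. Draw an arc from every layer of $L_i$ to every layer of $L_{i+1}$. Then the arcs correspond to the pipes, and the directed triangles correspond to the vertices of $K_q^3$, which we call \emph{words}. We write $xyz$ for the word with arcs $xy$, $yz$ and $zx$. The $I$-set of a word consists of the codewords that share an arc with it.

\begin{definition}
Let $C$ be a code, and let $m(e)$ be the number of codewords on the arc $e$.
\begin{itemize}
\item The arc $e$ is \emph{empty}, \emph{simple} or \emph{heavy} according as $m(e)=0$, $m(e)=1$ or $m(e)\ge2$.
\item A codeword is \emph{isolated}, a \emph{fellow} or a \emph{corner} according as it has no, one or at least two heavy arcs.
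\item A word $uvw$ in which $uv$ and $vw$ are empty and $wu$ is not is a \emph{cherry} from $u$ to $w$ with \emph{centre} $v$. It is \emph{served} by the arc $wu$ if this arc is heavy, and by the codeword on $wu$ otherwise.
\item Two nonempty arcs $xy$ and $x'y'$ are \emph{partners} if $xy'$ and $x'y$ are empty. Two words $xyz$ and $x'y'z$ \emph{clash} at $z$ if $xy$ and $x'y'$ are partners and none of their four arcs at $z$ is heavy.
\end{itemize}
\end{definition}

Fellows and corners were introduced in \cite{JLL}, where the set of cherries is denoted by $X$.

\begin{lemma}\label{char}
A code is identifying in $K_q^3$ if and only if the following hold.
\begin{itemize}
\item[(i)] No word has three empty arcs.
\item[(ii)] Each codeword serves at most one cherry, and isolated codewords serve none.
\item[(iii)] For each heavy arc, the number of fellows on it plus the number of cherries it serves is at most one.
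\item[(iv)] No two codewords clash.
\end{itemize}
\end{lemma}
\begin{proof}
Condition (i) says that no $I$-set is empty. The words with $I$-set $\{c\}$ are the cherries served by $c$, and also $c$ if it is isolated. So (ii) says that no $I$-set of size one is repeated. The words whose $I$-set is the set of codewords on a heavy arc $e$ are the fellows on $e$ and the cherries served by $e$. So (iii) says that no such $I$-set is repeated.

Now let $u\ne v$, $I(u)=I(v)$ and $|I(u)|\ge2$. If $u$ and $v$ share an arc, then $N[u]\cap N[v]$ is that pipe, and we are in the previous case. Otherwise $u=xy'z$, $v=x'yz$ and $N[u]\cap N[v]=\{xyz,x'y'z\}$. Both $I$-sets equal this pair exactly when it consists of two codewords that clash.
\end{proof}

For a layer $v$, let $d^+(v)$ and $d^-(v)$ be the numbers of empty arcs leaving and entering $v$. Thus an arc $xy$ has at most $d^+(x)d^-(y)$ partners. Let $h^+(v)$ and $h^-(v)$ be the sums of $m(e)-1$ over the heavy arcs leaving and entering $v$. If $v$ contains $q-a(v)$ codewords, then
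\begin{equation}\label{balance}
a(v)=d^+(v)-h^+(v)=d^-(v)-h^-(v),
\end{equation}
and for each $i$ we have
\begin{equation}\label{deficit}
q^2-|C|=\sum_{v\in L_i}a(v).
\end{equation}

\begin{example}
A Latin square is a code in which all arcs are simple. It is identifying by Lemma~\ref{char}, and $a(v)=0$ for all $v$. In our codes, almost every layer will have $d^+=d^-=2$ and $a=2$, and so it will be the centre of four cherries. Four cherries can be served by a path fellow--corner--corner--fellow, and each such path will lower $\sum_v a(v)$ by only one. This leaves a saving of one per layer, which explains the term $-q$. The term $\lambda\sqrt q$ pays for the few layers that carry the heavy arcs.
\end{example}

The following constants appear in both bounds. Put $\theta=3-\frac25\sqrt{41}=0.43875\ldots$ and
$$f_0=\tfrac52(1+\theta),\qquad f_1=\tfrac52(1-\theta),\qquad f_2=\tfrac12(5-\theta),$$
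so that $f_1f_2=16/5$. Given $s_0>0$, let $s_1=f_1s_0/2$, $s_2=4s_0/5$ and $t_{i+1}=f_i/s_i$. Then
\begin{equation}\label{products}
s_it_{i+1}=f_i,\qquad s_1t_0=s_0t_2=2,\qquad s_2t_1=2+2\theta,
\end{equation}
and $(\sum s_i)(\sum t_i)=(5\sqrt{41}-7)(53-3\sqrt{41})/40=9\lambda^2/4$. We fix $s_0$ so that $\sum s_i=\sum t_i=3\lambda/2$. To three decimals, $(s_0,s_1,s_2)=(1.838,1.289,1.470)$ and $(t_0,t_1,t_2)=(1.551,1.957,1.088)$.

\section{Construction of identifying codes in $K_q^3$}\label{SecUpper}

Throughout this section, $q$ is large. We first choose the empty arcs and the non-isolated codewords, and afterwards we add the isolated codewords.

\begin{definition}
A \emph{partial code} consists of a set of codewords and a set of arcs that lie in no codeword and are declared \emph{empty}. The remaining arcs without a codeword are \emph{free}. The other terms of Section~\ref{SecPipes} are defined as before, and $a(v)$ means $d^+(v)-h^+(v)$.
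\end{definition}

\begin{lemma}\label{core}
There are a partial code and disjoint sets $S$, $T$ of layers, called \emph{hubs}, with the following properties. The layers that are not hubs are called \emph{ordinary}.
\begin{itemize}
\item[(a)] Conditions (i)--(iv) hold, no word has two empty arcs and a free arc, and $m(e)\le2$ for all $e$. Moreover, \eqref{balance} holds and $\sum_va(v)=3(q-\lambda\sqrt q)+O(1)$.
\item[(b)] There are $O(\sqrt q)$ hubs, each on $O(\sqrt q)$ arcs that are not free. We have $d^-=0$ on $S$ and $d^+=0$ on $T$, and only $O(\sqrt q)$ arcs from $S$ to $T$ are free.
\item[(c)] An ordinary layer has $d^+,d^-\le2$ and occurs in at most two codewords. At least two layers of every codeword are hubs.
\item[(d)] For each free arc $xy$ between hubs, there are $\Omega(q)$ ordinary layers $z$ such that $xyz$ has three free arcs and clashes with no codeword.
\end{itemize}
\end{lemma}
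\begin{proof}
Let $n=\sqrt q/2+b_1$ and $p=q-\lambda\sqrt q-b_2$. The constants $b_1$ and $b_2$ are fixed in Steps 3 and 5, and no implied constant depends on either of them before it is fixed. We create layers as we need them, and check in Step 5 that they fit into the three classes.

\step{Step 1: tiles.} A \emph{twin} is a set of two layers of the same class. The sets $S\cap L_i$ and $T\cap L_i$ will be the unions of families $\cS_i$ and $\cT_i$ of disjoint twins. We take $\cT_0=\cT_0'\cup\cT_0''$ and $\cT_1=\cT_1'\cup\cT_1''$ (disjoint unions), with
$$|\cS_i|=s_in,\qquad|\cT_i|=t_in,\qquad|\cT_0'|=2\theta n/s_1,\qquad|\cT_1'|=4\theta n/s_2$$
up to errors $O(1)$. We choose all these sizes divisible by $10$, and with $|\cS_2|=\frac45|\cS_0|$ exactly. Divide each family into groups of five twins, and \emph{label} the twins of each group by the elements of $\Z_5$. Number the groups so that $\cT_0'$ and $\cT_1'$ consist of the first groups of $\cT_0$ and $\cT_1$.

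A \emph{link} of class $i$ is a pair $(\sigma,\tau)\in\cS_i\times\cT_{i+1}$. Its \emph{difference} is the label of $\tau$ minus the label of $\sigma$. A \emph{tile} consists of the $25$ links between two groups. In a \emph{mixed} tile, the links of difference $0$ are \emph{blank}, those of difference $1$ or $2$ are \emph{right}, and those of difference $3$ or $4$ are \emph{left}. In a \emph{full} tile, all links are right. Left and right links are called \emph{active}.

Let $\rho=2\theta/f_2$. The tile of class $2$ between the groups number $j$ and $j'$ is full if $\lfloor(j+j'+1)\rho\rfloor>\lfloor(j+j')\rho\rfloor$. All other tiles of all classes are mixed. Among any $r$ consecutive tiles in a row or column of class $2$, there are $\rho r+O(1)$ full ones. So the active links of class $2$ are evenly spread, with density $(4+\rho)/5=2/f_2$.

\step{Step 2: colours.} Each active link of class $i$ will receive a \emph{colour}, which is a twin in $\cS_{i+2}\cup\cT_{i+2}$. The end of the link of the same kind ($\cS$ or $\cT$) as its colour is the \emph{near} end, and the other one is the \emph{far} end. We divide the active links into five bipartite graphs, each with its own palette. By \eqref{products}, their maximum degrees are as follows, in units of $n$ and up to errors $O(1)$.
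\begin{center}
\begin{tabular}{|c|l|c|l|l|}
\hline
&links&palette&at far ends&at near ends\\ \hline
$A_1$&right, in $\cS_0\times\cT_1'$&$\cS_2$&$s_2/2\approx0.74$&$2\theta/s_0\approx0.48$\\
$A_2$&the rest of class $0$&$\cT_2$&$t_2\approx1.09$&$s_2\approx1.47$\\
$A_3$&class $1$&$\cT_0''$&$(2-2\theta)/s_1\approx0.87$&$4s_1/5\approx1.03$\\
$A_4$&in $\cS_2\times\cT_0'$&$\cS_1$&$s_1\approx1.29$&$2\theta/s_2\approx0.60$\\
$A_5$&in $\cS_2\times\cT_0''$&$\cT_1''$&$(2-2\theta)/s_2\approx0.76$&$s_1\approx1.29$\\ \hline
\end{tabular}
\end{center}
For $A_2,\dots,A_5$, the far degree is the size of the palette up to $O(1)$, and the near degree is less than twice this. Add $O(1)$ new twins to each of these palettes. (Added twins lie in no tile and have arbitrary labels.) Split each near end into two vertices and apply K\"onig's edge-colouring theorem. This gives colourings in which a colour occurs at most once at each far end and at most twice at each near end.

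In $A_1$, every twin of $\cT_1'$ has degree exactly $|\cS_2|/2$. So $A_1$ splits into $|\cS_2|/2$ matchings, each covering $\cT_1'$. Give each matching two twins of $\cS_2$ of its own. Each of its links takes one of them as its colour and the other as its \emph{second colour}, each choice being made for half of the links.

The pairs formed by a far end and a colour or second colour lie, for $A_1,\dots,A_5$, in the disjoint sets $\cT_1'\times\cS_2$, $\cT_2\times\cS_0$, $\cT_0''\times\cS_1$, $\cT_0'\times\cS_1$ and $\cT_1''\times\cS_2$. Hence no such pair is repeated. Similarly, a pair formed by a near end and a colour occurs at most twice. A pair formed by a near end and a second colour occurs for no other link, in either role.

\step{Step 3: trimming.} Let $N_0=\lfloor f_0p/100\rfloor$ and $N_1=\lfloor f_1p/100\rfloor$. As $(1-\rho)f_2=f_1$, the numbers of mixed tiles of classes $0,1,2$ are $f_0n^2/25$, $f_1n^2/25$, $f_1n^2/25$ up to $O(n)$. Each $\omega\in\cS_2$ is the second colour of $2\theta n/s_2+O(1)$ links, and it is an end of $2\theta n/s_2+O(1)$ links in full tiles. Matching links of these two sorts at each $\omega$, we obtain $2\theta n^2+O(n)$ disjoint pairs.

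Fix $b_1$ so large that these four numbers are at least $N_0$, $N_1$, $N_1$ and $10(N_0-N_1)=\theta p/2+O(1)$, respectively. Keep exactly $N_0,N_1,N_1$ mixed tiles, including all those in $\cS_0\times\cT_1'$. Select $10(N_0-N_1)$ of the pairs. Call their links in $A_1$ \emph{special}, and keep their links in full tiles. The $O(n)$ links that have not been kept are no longer active or blank.

The classes $0,1,2$ now have $10N_0,10N_1,10N_1$ left links and $10N_1,10N_1,10N_0$ non-special right links. We split each of these six sets into \emph{couples}: pairs of disjoint links $(\sigma_1,\tau_1),(\sigma_2,\tau_2)$ such that $(\sigma_1,\tau_2)$ and $(\sigma_2,\tau_1)$ are not both blank. A given link meets $O(n)$ links, and the second condition excludes at most one link per tile. So it cannot be coupled with fewer than $0.15n^2$ links. Each of the six sets has even size greater than $0.5n^2$, and so the splitting exists by Dirac's theorem.

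\step{Step 4: codewords and empty arcs.} The four arcs of each blank link are declared empty. Given an $\cS$-twin in $L_{j-1}$ and a $\cT$-twin in $L_{j+1}$, to \emph{join} them means to create a layer $v\in L_j$, called a \emph{single}, and to declare empty the two arcs from the first twin to $v$ and the two arcs from $v$ to the second.

For each active link, choose a perfect matching between the two layers of its near end and the two layers of its colour. If two links have the same near end and colour, they use different matchings. The two arcs of the matching are \emph{spines}. Take as codewords the four words formed by a spine and a layer of the far end, and join the far end and the colour.

Each active link $(\sigma,\tau)$ also receives an \emph{apex} $\pi$, which is a twin in the third class. We take as codewords the four words of a Latin square of order two on $\sigma,\tau,\pi$. The apex of a special link is its second colour, and we join it and $\tau$. For the other links, match the left couples of class $i-1$ with the right couples of class $i+1$; their numbers are equal by Step 3. Let a left couple $(\sigma_j,\tau_j)$, $j=1,2$, be matched with a right couple $(\sigma_l',\tau_l')$, $l=1,2$. Create layers $g_1,g_2\in L_i$ and $g_1',g_2'\in L_{i+1}$, and declare empty all the arcs
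$$\sigma_j\to g_j,\qquad g_j\to g_l',\qquad g_l'\to\tau_l'\qquad(j,l\in\{1,2\}).$$
The two left links get the apex $\{g_1',g_2'\}$, and the two right links get the apex $\{g_1,g_2\}$.

\step{Step 5: counting the layers.} There are $30(N_0+N_1)$ active links, and we have created two ordinary layers per active link, that is, $3p+O(1)$ in all. There are $6\lambda n+O(1)=3\lambda\sqrt q+O(1)$ hubs. So we have used $3q-3b_2+O(1)$ layers. Up to $O(n)$, the classes $L_0,L_1,L_2$ contain $(2+2\theta)n^2$, $2n^2$, $2n^2$ singles and $(2-2\theta)n^2$, $2n^2$, $2n^2$ other ordinary layers. Thus their sizes differ by $O(n)$.

The links of $A_2$, $A_3$ and $A_5$ have classes $i=0,1,2$, respectively. Recolouring such a link with a twin of $\cS_{i+2}$ moves a single from $L_{i+1}$ to $L_i$. Each of these graphs has $\Omega(n^2)$ links and degrees $O(n)$, so one new twin can recolour a matching of $\Omega(n)$ links. This preserves the conclusions of Step 2. Hence, with $O(1)$ new twins, we can make the three sizes differ by at most one. Fix $b_2$ so large that they are at most $q$, and fill up the classes with unused ordinary layers.

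\step{Step 6: verification.} By Step 2 and the disjointness of coupled links, the heavy arcs are exactly the spines and the arcs of the active links. A spine lies in two corners. An arc of an active link lies in one corner and in one fellow, namely the codeword through the apex. The empty arcs form no directed cycle, and this gives (i).

Consider the directed paths of two empty arcs. The four paths through a single are closed by simple arcs of the four corners, or of the four fellows, for which the single was created. The four paths from $\sigma_j$ through $g_j$ are closed by simple arcs of the four fellows of $(\sigma_j,\tau_j)$. The same holds for the paths through $g_l'$ and the fellows of $(\sigma_l',\tau_l')$. There are no other such paths. So every codeword serves exactly one cherry and no heavy arc serves any, which gives (ii) and (iii).

A codeword can clash only at a layer where it has no heavy arc. It must therefore be a fellow $stw$, and the clash is at the layer $w$ of its apex. If it clashes with a codeword $s't'w$, then $st'$ and $s't$ lie in blank links. For ordinary $w$, this is excluded by the definition of a couple. If $w$ is a hub, then $st$ and $s't'$ lie in special links. Their differences are in $\{1,2\}$, but their sum equals the sum of the differences of the two blank links, which is $0$ in $\Z_5$. This contradiction proves (iv).

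For a layer in $S$, we need $d^+-h^++h^-=0$. A blank link at its twin contributes $2$. An active link contributes $-2$ through its heavy arcs, $+1$ through a spine or a single according as the twin is its near or far end, and a further $+1$ if it is left. Thus left links contribute $0$, right links $-1$, and a mixed tile $0$. Use of the twin as a colour contributes $1-1=0$. Use as an apex contributes $1$, which cancels the paired link in a full tile. For a layer in $T$, the contributions to $d^--h^-+h^+$ are likewise $2$ for a blank link, $-1$ for a left link, and $0$ for a right link or a use as a colour. They also cancel, and so \eqref{balance} holds.

Each ordinary layer created in Step 4 has $a=2$. The sum of $a$ over the hubs is minus the number of spines, and there are as many spines as such layers. Hence $\sum_va(v)=3p+O(1)$, and (a) is proved. Properties (b) and (c) are clear from the construction.

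For (d), let $z$ be a single that has no empty arc to $x$ or from $y$. Singles occur in no codeword, so $xyz$ has three free arcs. A clash can only be at a hub $w\in L_2$, with a fellow $stw$ of a special link. Then $xyz=u_0u_1w$, where $z\in\{u_0,u_1\}$, and the arcs $su_1$ and $u_0t$ are empty. Give each single in $L_0$ the label of its $\cT$-twin and each single in $L_1$ the label of its $\cS$-twin. Then $s$ has the label of $u_1$ and $t$ has the label of $u_0$, whereas $s$ and $t$ have different labels. So there is no clash if $z\in L_2$, or if $z$ is chosen so that $u_0$ and $u_1$ have the same label. The graphs $A_1$ and $A_2$ provide $\Omega(q)$ singles of each label in $L_0$ and $L_1$, and $A_4$ provides $\Omega(q)$ singles in $L_2$.
\end{proof}

It remains to partition the free arcs into triangles without creating a clash. We use two known results. The first is \cite[Theorem 1.2]{BKLOT}, which relies on the fractional decompositions of Bowditch and Dukes \cite{BD}.

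\begin{theorem}[\cite{BKLOT}]\label{decomp}
Let $r$ be large. Suppose that a tripartite graph has three classes of size $r$, and that each vertex has equally many neighbours, and at least $0.97r$, in each of the other two classes. Then its edges can be partitioned into triangles.
\end{theorem}

The second is the Lov\'asz local lemma; see \cite{AS} for independent variables and \cite[Theorem 1.1]{HS} for bijections.

\begin{theorem}[\cite{AS,HS}]\label{LLL}
Consider finitely many bad events in one of the following settings.
\begin{itemize}
\item[(1)] Each event is determined by some of a set of independent random variables. Events are neighbours if they share a variable.
\item[(2)] Each event prescribes some values of independent uniformly random bijections. Events are neighbours if they share a \emph{position}, that is, an element of the domain or range of one and the same bijection.
\end{itemize}
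If, for every event, the probabilities of its neighbours (itself included) sum to at most $1/4$, then with positive probability no bad event occurs.
\end{theorem}

\begin{lemma}\label{complete}
The free arcs of the partial code in Lemma~\ref{core} can be partitioned into triangles so that, when these are added as codewords, no two codewords clash.
\end{lemma}
\begin{proof}
We add triangles in stages, and an arc stops being free once it is used. By \eqref{balance}, every layer has equally many free arcs in and out, and this remains true throughout.

\step{Step 1: arcs between hubs.} For each free arc $e$ between hubs, choose a layer $z_e$ independently and uniformly from those given by (d). For two such arcs $e,f$ with a common hub, it is bad if $z_e=z_f$ or if the two triangles clash at that hub. A clash requires either that $z_e$ and $z_f$ both lie in given sets of size $O(\sqrt q)$, or that there is an empty arc between them. For two arcs $e,f$ from $S$ to $T$, it is bad if $z_e=z_f$. Each bad event has probability $O(1/q)$ and, by (b), has $O(\sqrt q)$ neighbours. So all can be avoided. The resulting triangles are arc-disjoint. They do not clash at an ordinary layer either, since two arcs between hubs can be partners only if both go from $S$ to $T$.

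\step{Step 2: the other arcs at hubs.} A hub $x$ now has equally many free out-neighbours and in-neighbours, $q-O(\sqrt q)$ of each, and all of them are ordinary. Choose a random bijection between them, independently for all hubs. If it maps $y$ to $z$, we take the triangle $xyz$.

Call $xyz$ bad if $yz$ is not free or if $xyz$ clashes with an existing codeword. We claim that, for fixed $x$ and $y$, only $O(\sqrt q)$ layers $z$ are bad. At most two arcs $yz$ are not free. A clash at $z$ uses one of the $O(\sqrt q)$ partners of $xy$, each of which lies in at most two codewords. For a clash at $x$ with $xy'z'$, the arcs $yz'$ and $y'z$ are empty. There are at most two choices of $z'$, then at most two of $y'$, and then $O(\sqrt q)$ of $z$. For a clash at $y$ with $x'yz'$, the arcs $z'x$ and $zx'$ are empty, so the hubs $z'$ and $x'$ lie in $S$ and $T$, respectively. By (c) and Step 1, there are at most three such codewords through $y$, and each excludes $O(\sqrt q)$ layers $z$. This proves the claim, and the same holds for fixed $x$ and $z$.

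A pair of candidate triangles is bad if they clash or share their arc between ordinary layers. A candidate is in $O(\sqrt q)$ bad pairs, because there are $O(\sqrt q)$ hubs and its arcs have $O(\sqrt q)$ partners. The bad events at a given position thus have total probability $O(\sqrt q\cdot q^{-1}+q^{3/2}\cdot q^{-2})$, and Theorem~\ref{LLL} applies.

From now on, all free arcs join ordinary layers, and each ordinary layer is on $O(\sqrt q)$ arcs that are not free. The counts just made for clashes at $z$ and at $x$ give the following fact, which holds at every later time.
\begin{itemize}
\item[$(*)$] For a free arc $xy$, only $O(\sqrt q)$ words $xyz$ clash with an existing codeword.
\end{itemize}

\step{Step 3: blocks.} Let $k=10^8$ and $\mu=q/k$. Give each ordinary layer $v$ an independent uniform value $\chi(v)\in\Z_k$. The ordinary layers of one class and one value form a \emph{part}. A \emph{block} consists of three parts, one from each class, whose values sum to $0$. Every free arc lies in exactly one block. Call a free arc $xy$ \emph{risky} if it has a partner $x'y'$ such that
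\begin{itemize}
\item $x'y'$ is free and $\chi(x)+\chi(y)=\chi(x')+\chi(y')$, or
\item $x'y'z$ is a codeword for some ordinary $z$ with $\chi(x)+\chi(y)+\chi(z)=0$.
\end{itemize}
Fix $x$ and $j\in\Z_k$, and let $Z$ count the risky arcs $xy$ with $\chi(y)=j$. Condition on the values of $x$ and of the at most two possible layers $y'$. For each $y$ there are at most eight equations, and each involves a further random value $\chi(x')$ or $\chi(z)$. So the mean of $Z$ is at most $8q/k^2$. Changing one of the remaining values changes $Z$ by $O(1)$ in the roles $y$ and $x'$. In the role $z$ it changes $Z$ by $O(\sqrt q)$, since $z$ leaves at most four choices for $x'$. These bounds can be taken to have sum $O(q)$, as there are $O(q)$ equations, and so their squares have sum $O(q^{3/2})$. By the bounded differences inequality \cite{McD}, we have $Z\le9q/k^2$ with probability $1-e^{-\Omega(\sqrt q)}$. The same holds for arcs entering $x$. Using also Chebyshev's inequality, we fix $\chi$ so that all parts have size $\mu+O(\sqrt q)$ and there are at most $9\mu/k$ risky arcs between any layer and any part.

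\step{Step 4: balancing the blocks.} We now add $O(q^{3/2})$ triangles, $O(\sqrt q)$ at each layer, so that every layer has equally many free arcs in and out within each block. (A balancing step with a similar purpose occurs in \cite{BKLOT}.) The triangles are added in configurations of bounded size. A configuration has at most two prescribed layers, which lie in the same part, and each layer will be prescribed $O(\sqrt q)$ times. Every other layer of a configuration has a prescribed part. We pick it at random from the half of that part which has been picked least often, so that no layer is picked more than $O(\sqrt q)$ times. With probability $1-O(q^{-1/2})$, all arcs among the layers of the configuration are free and, by $(*)$, none of its triangles clashes with an existing codeword. In that case its triangles do not clash with each other either. So each configuration can be placed.

First, the numbers of free arcs between parts are $\mu^2+O(q^{3/2})$, and they form an integer circulation on the cyclically oriented $K_{k,k,k}$. The triangles generate the group of integer circulations, because their complex is the join of three nonempty sets and hence simply connected. So our circulation is a constant plus an integer combination of triangles with coefficients $O(q^{3/2})$. Adding the same integer to all coefficients changes only the constant, so we may take them nonnegative. Add this many triangles on each triple of parts. The number of free arcs is now the same between any two parts of different classes.

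Next, let $\delta_j(v)$ be the free out-degree minus the free in-degree of $v$ within the block that contains $v$ and the part of value $j$ in the next class. Then $\delta_j(v)=O(\sqrt q)$ and $\sum_j\delta_j(v)=0$, and $\delta_j$ sums to zero over each part. Suppose that $j\ne0$ and $\delta_j(v)>0>\delta_j(v')$ for two layers of one part. Take one layer from each of the $3k$ parts, $v'$ among them. Let $y$ and $z$ be those for which $v'y$ lies in block $j$ and $zv'$ lies in block $0$ of $v'$. Take a Latin square of order $k$ on these layers that contains $v'yz$, replace this triangle by $vyz$, and add the resulting $k^2$ triangles. This lowers $\delta_j(v)$ and $\delta_0(v')$ by one, raises $\delta_j(v')$ and $\delta_0(v)$ by one, and changes nothing else. By repeating it, we make $\delta_j$ vanish for every $j\ne0$, and then $\delta_0$ vanishes too.

Declare risky also all free partners of the arcs used in this step. By (c), this adds $O(\sqrt q)$ risky arcs at each layer. So there are at most $10^{-7}\mu$ risky arcs between a layer and a part.

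\step{Step 5: finishing each block.} Within each block, cover the risky arcs that are still free one at a time. For each, use a triangle of free arcs of the block which clashes with no existing codeword, and whose third layer has been the third layer fewer than $10^{-3}\mu$ times in this block. The block has at most $4\cdot10^{-7}\mu^2$ risky arcs, so the last condition excludes at most $4\cdot10^{-4}\mu$ layers. At all times, at most $\mu/500$ arcs between a layer and another part of the block are not free. Together with $(*)$, this shows that a suitable triangle always exists.

When this has been done in all blocks, make the three parts of each block equal in size by removing $O(\sqrt q)$ layers from the block. To remove a layer, cover its free arcs in the block by means of a perfect matching of free arcs between its free out-neighbours and in-neighbours. Such a matching exists by Hall's theorem. Theorem~\ref{decomp} now partitions the remaining free arcs of the block.

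Suppose that a triangle $xyz$ from the last paragraph clashes at $z$ with a codeword $x'y'z$. We have $\chi(x)+\chi(y)+\chi(z)=0$. If $x'y'z$ was present before Step 3, then $xy$ is risky by the second rule. If it was added in Step 4, then $xy$ was declared risky there. If it was added in Step 5, then it lies in a block, and $xy$ is risky by the first rule. But all risky arcs had already been covered, a contradiction.
\end{proof}

\begin{theorem}\label{upper}
We have $\gid(K_q^3)\le q^2-q+\lambda\sqrt q+O(1)$.
\end{theorem}
\begin{proof}
The codewords added in Lemma~\ref{complete} are isolated and, by (a), serve no cherry. The empty and heavy arcs are unchanged. So the code is identifying by Lemma~\ref{char}, and its size is given by (a) and \eqref{deficit}.
\end{proof}

\section{Lower bounds for identifying codes in $K_q^3$}\label{SecLower}

In this section, $C$ is an arbitrary identifying code in $K_q^3$, $D=q^2-|C|$, and $X$ is the set of cherries. Thus $|X|=\sum_vd^+(v)d^-(v)$.

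\begin{definition}
We partition the layers into five sets, and define the \emph{potential} $P(v)$ and the \emph{loss} $\ell(v)\ge0$, as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
set&$S$&$S'$&$U$&$T'$&$T$\\ \hline
condition&$d^-=0$&$d^-=1\le d^+$&$d^+,d^-\ge2$&$d^+=1<d^-$&$d^+=0<d^-$\\
$P$&$4$&$3$&$2$&$1$&$0$\\
$\ell$&$4$&$1$&$(d^+-2)(d^--2)$&$1$&$4$\\ \hline
\end{tabular}
\end{center}
For a heavy arc $e=uv$, let $\kappa(e)=4-P(u)+P(v)$. Let $\kappa'(e)=\kappa(e)-1$ if $e$ serves a cherry, and $\kappa'(e)=\kappa(e)$ otherwise.
\end{definition}

In all five cases, $Pd^-+(4-P)d^+=4-\ell+d^+d^-$. By \eqref{balance}, we have $4a=P(d^--h^-)+(4-P)(d^+-h^+)$. Summing over the $3q$ layers, we obtain
\begin{equation}\label{identity}
12(q-D)=\sum_v\ell(v)+W,\qquad\text{where }W=\sum_{e\text{ heavy}}\kappa(e)(m(e)-1)-|X|.
\end{equation}
To estimate $W$, give each heavy arc $e$ the charge $\kappa(e)(m(e)-1)$ and apply the following rules.
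\begin{itemize}
\item A heavy arc $e$ with a fellow sends $1$ to the fellow and $\kappa'(e)-1$ to each of its corners. (The latter amount may be $-1$.)
\item A heavy arc $e$ without a fellow sends $\kappa'(e)/2$ to each of its corners.
\item An arc or a codeword that serves a cherry loses $1$.
\end{itemize}
The final charges are multiples of $1/2$, and their sum is $W$.

\begin{lemma}\label{charge}
All final charges are nonnegative. A corner that receives exactly $1$ has exactly two heavy arcs. One of them goes from $S$ to $T$ and has a fellow. The other, called its \emph{spine}, has no fellow and is of type $S\to S$, $T\to T$, $S'\to S$ or $T\to T'$. In the last two cases the spine serves a cherry.
\end{lemma}
\begin{proof}
If an arc $uv$ serves a cherry, then $d^-(u)\ge1$ and $d^+(v)\ge1$, and so $P(u)\le3$ and $P(v)\ge1$. It follows that $\kappa'\ge0$. For consecutive heavy arcs we have $\kappa(uv)+\kappa(vw)=4+(4-P(u))+P(w)$, and it also follows that
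\begin{equation}\label{four}
\kappa'(uv)+\kappa'(vw)\ge4.
\end{equation}
By Lemma~\ref{char}(iii), a heavy arc with a fellow serves no cherry and has $m-1$ corners. Its final charge is $m-2$. A heavy arc without a fellow has final charge at least $(m-2)\kappa'/2$. By Lemma~\ref{char}(ii), it remains to show that each corner receives at least $1$.

An arc sends each of its corners at least $\min\{\kappa'-1,\kappa'/2\}$. This is increasing in $\kappa'$, and equals $-1,0,1,\frac32,2$ for $\kappa'=0,1,2,3,4$. By \eqref{four}, any two heavy arcs of a corner together send it at least $1$, and so three heavy arcs send it at least $3/2$. The corner receives exactly $1$ only if one arc has $\kappa'=0$ and a fellow, and the other has $\kappa'=4$ and no fellow. The first arc then has $\kappa=0$, so it is $st$ with $s\in S$ and $t\in T$. The second is $us$ with $\kappa=8-P(u)$, or $tu$ with $\kappa=4+P(u)$. This gives the stated types.
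\end{proof}

\begin{theorem}\label{allq}
We have $\gid(K_q^3)\ge q^2-q+1$ for every $q\ge1$.
\end{theorem}
\begin{proof}
By \eqref{identity} and Lemma~\ref{charge}, we have $D\le q$. If $D=q$, then all losses and final charges vanish, so all layers lie in $U$. Then there is a cherry, hence a heavy arc, and hence a corner. This corner receives exactly $1$, which is impossible as $S=\emptyset$.
\end{proof}

In the same way, \eqref{identity} gives
\begin{equation}\label{hubs}
3(q-D)\ge|S|+|T|.
\end{equation}
We next show that $S$ and $T$ are large. Since $\lambda<4$, we may assume that $q-D\le4\sqrt q$. The losses and the final charges then have sum $O(\sqrt q)$. We say \emph{few} for $O(\sqrt q)$ and \emph{almost all} for all but few, and we write $\approx$ and $\gtrsim$ for relations that hold up to an error $O(\sqrt q)$. In particular, few layers lie outside $U$.

\begin{definition}
A corner is \emph{good} if it receives exactly $1$, both its heavy arcs have $m=2$, and both it and its fellow serve cherries. A \emph{chain} consists of two good corners with the same spine, their two fellows, and their three heavy arcs. Its \emph{type} is the type of the spine. Let $R$ be the set of layers with $d^+=d^-=2$.
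\end{definition}

\begin{lemma}\label{structure}
The heavy arcs outside the chains of types $S\to S$ and $T\to T$ have $\sum m(e)=O(\sqrt q)$, and almost all cherries are served by codewords of these chains. Few layers lie outside $S\cup T\cup R$, and few empty arcs meet such layers.
\end{lemma}
\begin{proof}
Few corners receive more than $1$, and few non-isolated codewords serve no cherry. An arc with $m\ge3$ has final charge at least $m/6$, unless it has $\kappa'=0$ and no fellow. In that case all its $m$ corners receive more than $1$. Hence almost all corners are good. A good corner outside the chains shares its spine with a corner that is not good, so almost all corners lie in chains. A heavy arc has at least $m/2$ corners. Thus the heavy arcs outside chains have $\sum m(e)=O(\sqrt q)$, and almost all cherries are served within chains.

No heavy arc of a chain meets $U$. By \eqref{balance}, we get $\sum_{v\in U}|d^+(v)-d^-(v)|=O(\sqrt q)$. On $U\setminus R$ we have $d^+d^-\le9\ell+6|d^+-d^-|$. So few cherries have their centre in $U\setminus R$. Consequently this set has few layers and meets few empty arcs.

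Let $r$ and $r'$ be the numbers of chains of types $S'\to S$ and $T\to T'$. Summing \eqref{balance} over $S'$ and over $T'$ gives $\sum_{S'}d^+\approx r$ and $\sum_{T'}d^-\approx r'$. These sums are the numbers of cherries with centre in $S'$ and in $T'$, respectively. It remains to show that $r\approx r'\approx0$.

The spines of type $T\to T'$ serve $r'$ cherries from $T'$ to $T$. Few empty arcs leave $T'$, and $d^+\le2$ on $R\cup T'$. So almost all of these cherries have their centre in $S'$, and $r\gtrsim r'$. Symmetrically, the spines of type $S'\to S$ serve $r$ cherries from $S$ to $S'$, almost all with centre in $T'$, and $r'\gtrsim r$. Hence $r\approx r'$. It follows that almost all cherries with centre in $S'$ go from $T'$ to $T$, and almost all cherries with centre in $T'$ start in $S$.

In particular, almost all empty arcs leaving $S'$ end in $T$. So few cherries starting in $S'$ have their centre in $R$, and we have just seen that few have it in $S'$, $T'$ or $U\setminus R$. But a corner $ust$ with spine $us$ serves a cherry through its only simple arc $tu$, and this cherry starts at $u$. Thus at least $2r$ cherries start in $S'$, and $r\approx0$.
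\end{proof}

Write $S_i$, $T_i$ and $R_i$ for the intersections of $S$, $T$ and $R$ with $L_i$.

\begin{lemma}\label{system}
Let $F_i=|S_i||T_{i+1}|$, $G_i=|S_{i+1}||T_i|$ and $g=G_0+G_1+G_2$. Then, for each $i$,
$$G_i\gtrsim2q,\qquad F_0+F_1+F_2+g/4\gtrsim9q,\qquad F_i+G_i+g/4\gtrsim6q.$$
\end{lemma}
\begin{proof}
We use Lemma~\ref{structure} throughout. Let $\alpha_i$ count the chains with spine from $S_{i-1}$ to $S_i$, and let $\beta_i$ count those with spine from $T_i$ to $T_{i+1}$. We have $a=-h^-$ on $S$ and $a=-h^+$ on $T$, and the sum of $a$ over $R_i$ is $\approx2q$. So \eqref{deficit} gives $q\approx D\approx2q-\alpha_i-\beta_i$, that is, $\alpha_i+\beta_i\approx q$. Put $\delta_i=\alpha_i-\alpha_{i+1}$. The number of heavy arcs from $S_i$ to $T_{i+1}$ is
$$H_i\approx2\alpha_i+2\beta_{i+1}\approx2q+2\delta_i.$$

Let $x_i$ count the empty arcs from $R_i$ to $R_{i+1}$, let $y_i$ count those from $S_i$ to $T_{i+1}$, and put $x=x_0+x_1+x_2$. The number of empty arcs from $S_i$ to $R_{i+1}$ is $\approx2q-x_i$. Summing $d^+=h^+-h^-$ over $S_i$ gives $2q-x_i+y_i\approx H_i-\delta_i$. Hence $y_i\approx x_i+\delta_i$, and
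\begin{equation}\label{eF}
F_i\ge H_i+y_i\approx2q+x_i+3\delta_i.
\end{equation}

By Lemma~\ref{char}, two cherries cannot have the same start and the same end. So there are at most $G_i$ cherries from $S_{i+1}$ to $T_i$. The corners of the chains serve $2(\alpha_{i-1}+\beta_{i-1})$ such cherries, and so $G_i\gtrsim2q$. Moreover, there are $\approx4q$ cherries with centre in $R_{i-1}$. Of these, $2x_{i+1}$ start in $R$ and $2x_{i-1}$ end in $R$, and almost all the others go from $S_{i+1}$ to $T_i$. Therefore
\begin{equation}\label{eG}
G_i\gtrsim4q-2(x-x_i)\qquad\text{and}\qquad g/4\gtrsim3q-x.
\end{equation}
Since $\sum\delta_i=0$, the second claim follows from \eqref{eF} and \eqref{eG}.

Finally, consider the $2x_{i-1}$ cherries that start in $R_{i-1}$ and have their centre in $R_i$, and the $2x_{i+1}$ cherries that have their centre in $R_{i+1}$ and end in $R_{i+2}$. They do not go from $S$ to $T$, so almost all of them are served by fellows of chains. A fellow $stw$ with heavy arc $st$ serves a cherry from $w$ to $t$ or from $s$ to $w$. In our two cases this forces $t\in T_{i+1}$ and $s\in S_i$. So $H_i\gtrsim2(x-x_i)$, that is, $\delta_i\gtrsim x-x_i-q$. Now \eqref{eF} gives $F_i\gtrsim3x-2x_i-q$, and adding both parts of \eqref{eG} proves the third claim.
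\end{proof}

The next lemma is proved in the appendix. By \eqref{products}, equality holds in it for $u_i=s_i$ and $v_i=t_i$.

\begin{lemma}\label{opt}
Let $u_i,v_i$ $(i\in\Z_3)$ be positive reals, and put $F_i=u_iv_{i+1}$, $G_i=u_{i+1}v_i$ and $g=\sum G_i$. Suppose that $\sum F_i+g/4\ge9$, and that $G_i\ge2$ and $F_i+G_i+g/4\ge6$ for all $i$. Then $(\sum u_i)(\sum v_i)\ge9\lambda^2/4$.
\end{lemma}

\begin{theorem}\label{lower}
We have $\gid(K_q^3)\ge q^2-q+\lambda\sqrt q-O(1)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{system}, there is a constant $b$ such that, for large $q$, the numbers $u_i=|S_i|/(\sqrt q-b)$ and $v_i=|T_i|/(\sqrt q-b)$ satisfy the hypotheses of Lemma~\ref{opt}. Hence $|S|+|T|\ge2\sqrt{|S||T|}\ge3\lambda(\sqrt q-b)$, and the claim follows from \eqref{hubs}.
\end{proof}

Theorems~\ref{upper}, \ref{allq} and \ref{lower} together prove Theorem~\ref{main}.

\section*{Appendix}

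\begin{proof}[Proof of Lemma~\ref{opt}]
Put $\Pi=F_0F_1F_2=G_0G_1G_2$. The product to be estimated is
$$Q=\sum F_i+g+\Lambda,\qquad\text{where }\Lambda=\Pi\sum\frac1{F_iG_i}\ge3\Pi^{1/3}.$$
From now on we use only this formula, the equality of the two products, and the assumed inequalities. Ordering the $F_i$ and the $G_i$ oppositely does not increase $\Lambda$ and does not decrease $\min(F_i+G_i)$. So we may assume that $F_1\le F_2\le F_0$ and $G_1\ge G_2\ge G_0$. Write
$$g=6+2\xi,\qquad G_2=2+x,\qquad G_0=2+y,\qquad G_1=2+2\xi-x-y,\qquad M=\tfrac12(9-\xi).$$
Then $x\ge y\ge0$, $2x+y\le2\xi$, $F_i\ge M-G_i$ and $\sum F_i\ge M+3$. Hence $Q\ge\frac{27}2+\frac32\xi+\Lambda$. Evaluating $Q$ at $u_i=s_i$, $v_i=t_i$, we see that the desired bound is
$$\tfrac94\lambda^2=\tfrac{27}2+\tfrac32\theta+\Lambda^*,\qquad\text{where }\Lambda^*=\frac4{f_1}+\frac{f_1(f_0+f_2)}2=6.974\ldots.$$

\step{Step 1: we have $\xi\ge\theta$.} Otherwise, increase $G_1$ until $\xi=\theta$. The inequalities and the ordering are preserved, and now $\prod F_i<\prod G_i$. The numbers $M-G_i$ are positive, the largest is $M-G_0$, and their sum is $M+3-3\theta$. Therefore
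$$\frac{\prod F_i}{\prod G_i}\ge\frac{(M-G_1)(M-G_2)}{G_1G_2}\cdot\frac{M-G_0+3\theta}{G_0}.$$
The first factor is $1-M(G_1+G_2-M)/(G_1G_2)$, and $G_1+G_2\ge2g/3>M$. For fixed $y$, it is thus smallest when $x=0$. Since $f_1<2$ and $f_0>2+2\theta$, we get the contradiction
$$\frac{\prod F_i}{\prod G_i}\ge\frac{f_2}2\cdot\frac{f_1+y}{2+y}\cdot\frac{f_0-y}{2+2\theta-y}\ge\frac{f_0f_1f_2}{4(2+2\theta)}=1.$$

\step{Step 2: a linear estimate.} Put $\varepsilon=\xi-\theta\ge0$ and $a=F_1$. If $\Pi\ge12.8$, then $\Lambda>7$ and we are done. So let $\Pi<12.8$. As $\prod G_i\ge8+8\xi$, we have $\xi<0.6$. We also have $a<2$, since otherwise $\prod F_i\ge4(\sum F_i-4)\ge14-2\xi>12.8$. Using $F_0+F_2\ge M+3-a$, $F_2\ge M-G_2>0$ and $G_2\ge G_0$, we obtain
$$\Lambda=\frac{G_2G_0}a+a\left(\frac{F_0}{G_2}+\frac{F_2}{G_0}\right)\ge\frac{4+2x+2y}a+a\left(1+\frac{3-a}{2+x}+\frac{M-2-x}{2+y}\right).$$
Since $1/(2+z)\ge1/2-z/4$ for $z\ge0$, and $M-2-x\le2.4$, this gives
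$$\Lambda\ge\frac4a+\frac{a(M+3-a)}2+x\phi(a)+y\psi(a),\qquad\phi(a)=\frac2a-\frac{a(5-a)}4,\quad\psi(a)=\frac2a-\frac{3a}5.$$
Now $M+3=f_0+f_1+f_2-\varepsilon/2$ and $3/2-a/4\ge1$. Hence $Q-\frac94\lambda^2$ is at least
$$\Delta=\varepsilon+(a-f_1)\eta(a)+x\phi(a)+y\psi(a),\qquad\text{where }\eta(a)=\frac{f_0+f_2-a}2-\frac4{af_1}.$$
Moreover, $a\ge M-G_1$ can be written as
\begin{equation}\label{last}
x+y\le a-f_1+\tfrac52\varepsilon.
\end{equation}

\step{Step 3: we have $\Delta\ge0$.} Here $f_1=1.4031\ldots$, $(f_0+f_2)/2=2.9387\ldots$ and $4/f_1=2.8507\ldots$. On $(0,2]$, the function $\eta$ is increasing, $\phi$ and $\psi$ are decreasing, and $\psi\ge\phi$. On $[f_1,2]$, the function $\eta+\phi$ has derivative $a/2-7/4+(4/f_1-2)/a^2<0$. Direct evaluation gives
$$0<\eta(f_1)<0.21,\quad\eta(\tfrac{15}8)>0.48,\quad\eta(2)>0.51,$$
$$\phi(f_1)>0,\quad\phi(\tfrac{15}8)>-0.4,\quad\phi(2)=-0.5,\quad\psi(2)=-0.2.$$
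In particular, $\eta+\phi>0$ on $[f_1,2]$.

If $a\le f_1$, then $\phi(a),\psi(a)>0$, and \eqref{last} gives $\Delta\ge\varepsilon-0.21\cdot\frac52\varepsilon\ge0$.

Let $f_1<a\le15/8$. If $\phi(a)\ge0$, then every term of $\Delta$ is nonnegative. Otherwise \eqref{last} gives
$$\Delta\ge\varepsilon\left(1+\tfrac52\phi(a)\right)+(a-f_1)(\eta(a)+\phi(a))\ge0.$$

Finally, if $15/8<a<2$, then $x\phi(a)+y\psi(a)\ge-(2x+y)/4\ge-(\theta+\varepsilon)/2$. Therefore $\Delta\ge0.47\cdot0.48-\theta/2>0$.
\end{proof}

\end{document}
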